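\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vare}{\varepsilon}
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]

\title{Trees in bipartite graphs: optimal bounds for pure pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl proved that a bipartite graph with no induced copy of a forest $H$, and with edge density at most
$1-\tau$, has a stable set containing a constant fraction $\vare$ of each side. Their proof gives a bound on $1/\vare$ that is at
least of tower type. We show that one can take $\vare=2^{-O(|H|)}\tau^{s+1}$, where $s$ is the size of the smaller side of $H$.
In particular, excluding $H$ and its bipartite complement forces a pure pair containing a $2^{-O(|H|)}$ fraction of each side.
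These bounds are best possible, up to the constants in the exponents.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are to base two. A {\em bigraph} $G$ is a graph
together with an ordered partition of its vertex set into stable sets $V_1(G),V_2(G)$, its {\em sides}. It {\em contains} a bigraph
$H$ if it has an induced copy of $H$ with $V_i(H)$ inside $V_i(G)$ for $i=1,2$, and otherwise it is {\em $H$-free}. Exchanging edges
and non-edges between the sides gives the {\em bicomplement}. Two sets of vertices are {\em anticomplete} if no edge joins them.
A {\em pure pair} consists of sets $Z_1\subseteq V_1(G)$ and $Z_2\subseteq V_2(G)$ joined by all possible edges or by none, and its
{\em proportion} is $\min_i |Z_i|/|V_i(G)|$.

Chudnovsky, Scott, Seymour and Spirkl~\cite{trees} showed that graphs excluding a forest and its complement have the strong
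Erd\H{o}s--Hajnal property. The corresponding statement for bigraphs was conjectured in~\cite{alecu}, and special cases were
settled in~\cite{axenovich,kpt}. Scott, Seymour and Spirkl~\cite{sss} proved it, in two forms.

\begin{thm}\label{olddense}
If $H$ is a forest bigraph and $0<\tau\le 1$, then for some $\vare>0$, all $H$-free bigraphs of edge density at most $1-\tau$ have an
anticomplete pair of proportion at least $\vare$.
\end{thm}

\begin{thm}\label{oldsymm}
If $H$ is a forest bigraph, then for some $\vare>0$, all bigraphs that contain neither $H$ nor its bicomplement have a pure pair of
proportion at least $\vare$.
\end{thm}

How large can $\vare$ be? The proof in~\cite{sss} is an induction on $|H|$ that applies Ramsey's theorem for hypergraphs at every step,
so its bound on $1/\vare$ is at least of tower type. Recently Li~\cite{li} showed that when $H$ is a matching, the best $\vare$ in
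\ref{oldsymm} is $2^{-\Theta(|H|)}$, and asked for a proof that would work for other patterns. In another direction,
Tomon~\cite{tomon} found almost linear anticomplete pairs in all degree-bounded classes of bigraphs, where linear ones need not exist.

We will prove a single-exponential bound for all forests.

\begin{thm}\label{main}
There is a constant $C$ with the following property. Let $H$ be a forest bigraph, let $t=|V_2(H)|$, and let $0<\tau\le1$.
Every $H$-free bigraph $G$ of edge density at most $1-\tau$ has anticomplete sets $Z_i\subseteq V_i(G)$ $(i=1,2)$ with
$$|Z_1|\ge 2^{-C|H|}\tau^{t+1}|V_1(G)|\quad\text{and}\quad |Z_2|\ge 2^{-C|H|}\tau\,|V_2(G)|.$$
\end{thm}

By exchanging sides we may arrange that $V_2(H)$ is the smaller side. Applying \ref{main} with $\tau=1/2$, to $G$ or to its
bicomplement, gives:

\begin{thm}\label{symm}
There is a constant $C$ such that \ref{oldsymm} holds with $\vare=2^{-C|H|}$ for every forest bigraph $H$.
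\end{thm}

A routine random construction shows that these bounds have the right form.

\begin{thm}\label{lower}
Let $s$ be sufficiently large, and let $H$ be any forest bigraph with at least $s$ vertices on each side. Then $\vare\le \tau^{s/20}$ in
\ref{olddense} for all $\tau\le 1/2$, and $\vare\le 2^{-s/10}$ in \ref{oldsymm}.
\end{thm}

Thus for {\em every} large forest whose sides have comparable sizes, the best $\vare$ is $\tau^{\Theta(|H|)}$ in \ref{olddense}
(for $\tau\le 1/2$) and $2^{-\Theta(|H|)}$ in \ref{oldsymm}.

As in~\cite{sss}, the heart of the matter is the sparse case. Following that paper, call a bigraph {\em $\vare$-coherent} if each vertex
is adjacent to less than an $\vare$ fraction of the other side, and no anticomplete pair has proportion at least $\vare$.
Here our bound is quasi-polynomial for forests of bounded degree.

\begin{thm}\label{coherent}
There is a constant $C$ such that, if $H$ is a forest bigraph with $h$ vertices and maximum degree $\Delta\ge1$, and
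$\vare=2^{-C\min(h,\,\Delta\log^2h)}$, then every $\vare$-coherent bigraph contains $H$.
\end{thm}

On the way we prove a lopsided result, in which one set is almost a whole side.

\begin{thm}\label{lopsided}
There is a constant $C$ with the following property. Let $H$ be a forest bigraph with $h\ge2$ vertices, let $0<\eta\le1/2$, and let $G$ be
an $H$-free bigraph in which all vertices of $V_1(G)$ have degree at most $\eta|V_2(G)|/2$. Then there are anticomplete sets
$Z_i\subseteq V_i(G)$ with $|Z_1|\ge \eta^{h^C}|V_1(G)|$ and $|Z_2|\ge(1-\eta)|V_2(G)|$.
\end{thm}

Our basic operation, choosing a set that covers part of one block and misses most of the others, comes
from~\cite{cats,trees,sss}. Its weakness is that one cannot choose which block is covered first, and this is why
\cite{trees,sss} use Ramsey's theorem and concavity. We use neither. Instead, \ref{lopsided} lets us sort the vertices into
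polynomially many ``scales'', and within one scale the choice is ours. To prove \ref{lopsided} itself, we use the same scales to show that any
sufficiently bad bound implies a better one.

We do not claim that \ref{coherent} is sharp. It may be true with $1/\vare$ polynomial in $h$, but we have not been able to
prove this.

\section{Reducing to the sparse case}

It is convenient to drop the requirement that copies be injective. A {\em model} of a forest $F$ in $G$ is a map
$\phi:V(F)\to V(G)$ such that $\phi(u),\phi(v)$ are adjacent if and only if $u,v$ are.

\begin{thm}\label{tree}
For every forest bigraph $H$ with $h\ge1$ vertices and maximum degree $\Delta$, there is a tree $T$, with at most $12h$ vertices and
maximum degree at most $\Delta+4$, such that every bigraph with a model of $T$ contains $H$.
\end{thm}
\Proof
Link consecutive components of $H$ by paths of length two or three, respecting the bipartition. Take two copies of the resulting
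tree, and add an edge between two corresponding vertices. Now $H$ appears in both orientations. Finally attach a new leaf to every
vertex, forming $T$. No two vertices of $T$ have the same neighbours, so every model of $T$ is injective. This proves \ref{tree}.~\bbox

From now on, $T$ is a tree with at most $k$ vertices, where the integer $k$ exceeds a suitable absolute constant. All implied constants are
absolute. When $T$ comes from \ref{tree} we can take $k=O(h)$.

A {\em weighted bigraph} has a positive weight $\mu(v)$ on each vertex, with total one on each side. We usually call the sides $A,B$,
in either order. For a nonempty subset $X$ of a side, let $\mu_X(S)=\mu(S\cap X)/\mu(X)$. We write $N(X)$ for the set of vertices with a
neighbour in $X$, and $X$ {\em covers} $Y$ if $Y\subseteq N(X)$. The {\em restriction} to $X\subseteq A$ and $Y\subseteq B$ is the
bigraph induced on $X\cup Y$, weighted by $\mu_X$ and $\mu_Y$.

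The {\em density} is the sum of $\mu(a)\mu(b)$ over all edges $ab$. A weighted bigraph is {\em $p$-sparse} if $\mu(N(v))<p$ for all $v$.
If the density is less than $q$, then deleting the vertices with $\mu(N(v))\ge2q$ leaves a $4q$-sparse restriction to sets of weight at
least $1/2$. We call this {\em trimming}. A weighted bigraph is {\em $\vare$-coherent} if it is $\vare$-sparse and there is an edge
between every $X\subseteq A$ and $Y\subseteq B$ with $\mu(X),\mu(Y)\ge\vare$.

We prove the following in the last section. Together with \ref{tree} it implies \ref{coherent}.

\begin{thm}\label{weighted}
There is a constant $C$ such that, if $T$ has maximum degree $\Delta\ge1$, and $\vare=2^{-11k}$ or $\vare=2^{-C\Delta\log^2k}$, then every
$\vare$-coherent weighted bigraph has a model of $T$.
\end{thm}

To deduce \ref{main} we must reach density $2^{-11k}$ while losing only a factor $2^{O(k)}$. The general argument of Erd\H{o}s, Hajnal and
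Pach~\cite{ehp}, used in~\cite{sss}, is too expensive for this, and we have to exploit the fact that $T$ is a tree. We begin with a form of
dependent random choice (see~\cite{drc}).

\begin{thm}\label{drc}
Let $F$ be a forest bigraph with $|F|\le k$ and $|V_2(F)|=t$, in which all vertices of $V_1(F)$ have degree at most $D$. Let $G$ be a
bigraph with sides $A,B$, let $\mu$ be a probability measure on $A$, and for $v\in V_2(F)$ let $\nu_v$ be a probability measure on $B$. Let
$0<\tau,q\le1$ and $\delta=\tau^tq^D/(4k)$. If $\nu_v(N(a))\le1-\tau$ for all $a\in A$ and all $v$, then either
\begin{itemize}
\item for some $v$ there are $X\subseteq A$ and $Y\subseteq B$ with $\mu(X)\ge\delta$ and $\nu_v(Y)\ge\tau/(4k)$, such that
$\mu_X(N(b))<q$ for all $b\in Y$; or
\item there are $b_v\in B$ with $\nu_v(b_v)>0$ $(v\in V_2(F))$ such that, for each $u\in V_1(F)$, the set of $a\in A$ adjacent to $b_v$
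precisely when $u$ is adjacent to $v$ has measure at least $\delta$.
\end{itemize}
\end{thm}
\Proof
Suppose the first outcome fails. Choose $a_0$ according to $\mu$, and then choose the $b_v$ independently, each according to $\nu_v$
conditioned on $B\setminus N(a_0)$.

Fix $u\in V_1(F)$, and let $X$ be the set of vertices in $A$ adjacent to no $b_v$ with $v\notin N(u)$. A given value of
$(b_v:v\notin N(u))$ has probability at most $\mu(X)\tau^{-t}\prod_{v\notin N(u)}\nu_v(b_v)$. Hence $\mu(X)<\tau^t/(4k)$ with probability at
most $1/(4k)$. Now reveal the $b_v$ with $v\in N(u)$ one at a time, each time replacing $X$ by $X\cap N(b_v)$. Given $a_0$ and the earlier
choices, the law of $b_v$ is at most $\nu_v/\tau$. So, provided that $\mu(X)\ge\delta$, the probability that $\mu_X(N(b_v))<q$ is at most
$1/(4k)$. Over all $u$ this makes at most $2k$ bad events, and if none occurs then the second outcome holds. This proves \ref{drc}.~\bbox

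\begin{thm}\label{square}
Let $k^{-4}\le p\le2^{-6}$. Every $p$-sparse weighted bigraph with no model of $T$ has a $p^2$-sparse restriction to sets of weight at least
$p^{O(k\sqrt p+\sqrt k)}$.
\end{thm}
\Proof
Let $q=p^2/4$ and $r=\min(p^{-1/2},k^{1/2})$. Then $r\le k/r\le k\sqrt p+\sqrt k$. By trimming, it is enough to find a restriction of
density less than $q$ to sets of the stated weight. Let $(V_1,V_2)$ be the bipartition of $T$, and let $S$ be the set of vertices in $V_1$ of
degree more than $k/r$. Thus $|S|\le r$.

We embed $S$ first. Apply \ref{drc} with $A,B$ exchanged, with $F=T[S\cup V_2]$ and $V_2(F)=S$, with all measures given by $\mu$, and with
$\tau=1/2$ and $D=r$. The first outcome is what we want. The second gives vertices $a_u\in A$ $(u\in S)$ such that, for each $v\in V_2$,
the set $B_v$ of vertices in $B$ adjacent to $a_u$ precisely when $v$ is adjacent to $u$ has weight at least $(q/2)^r/(4k)$.

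Since $T$ has no cycle, at most $r-1$ vertices have two or more neighbours in $S$, and so there are at most $2r$ distinct sets $B_v$.
For each of them, $\mu_{B_v}(N(a))$ has average less than $p$ over $a\in A$. Hence the set $A'$ of $a\in A$ with
$\mu_{B_v}(N(a))\le4rp$ for all $v$ has weight at least $1/2$.

Apply \ref{drc} to $T\setminus S$, on $A'\cup B$, with measures $\mu_{A'}$ and $\nu_v=\mu_{B_v}$, with $D=k/r$, and with
$\tau=1-4\sqrt p\ge2^{-8\sqrt p}\ge1/2$. The second outcome would complete a model of $T$. The first gives a restriction of density less than $q$,
to sets of weights at least $2^{-8k\sqrt p}q^{k/r}/(8k)$ and $(q/2)^r/(32k^2)$. This proves \ref{square}.~\bbox

Once the density is polynomially small, further reduction is cheap.

\begin{thm}\label{linear}
Let $0<q\le1$. Every $k^{-4}$-sparse weighted bigraph with no model of $T$ has a restriction of density less than $q$ to sets of weight at
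least $q/4$.
\end{thm}
\Proof
Suppose not. Root $T$, and list its vertices with parents before children. For each $u$ in turn we choose its image $x_u$, and a set
$C_u\subseteq N(x_u)$ of weight at least $q/2$, such that for every earlier $v$:
\begin{itemize}
\item $\mu_{C_v}(N(x_u))\le1/(4k)$; and
\item every $y\in C_u$ is nonadjacent to $x_v$ and satisfies $\mu_{C_v}(N(y))\le1/(16k^2)$.
\end{itemize}
If $u$ is the root, let $X=A$. Otherwise let $w$ be its parent, and let $X$ be the set of vertices in $C_w$ that satisfy the first bullet
(in place of $x_u$) and are adjacent to no earlier image except $x_w$. The density between $C_w$ and any other $C_v$ is at most $1/(16k^2)$,
so the first requirement excludes at most a quarter of the weight of $C_w$. So does the second, by the two bullets. Thus $\mu(X)\ge q/4$.

Let $Y$ be the set of vertices $y$ on the other side that satisfy the second bullet. By sparsity and Markov's inequality,
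$\mu(Y)\ge1-k^{-3}-16/k\ge1/2$. The restriction to $X,Y$ has density at least $q$, so there is $x_u\in X$ such that $C_u=N(x_u)\cap Y$ has
weight at least $q/2$. In the end we have a model of $T$, a contradiction. This proves \ref{linear}.~\bbox

\noindent{\bf Proof of \ref{main}, assuming \ref{weighted}.}\ \
Let $T$ be as in \ref{tree}, with $12|H|\le k=O(|H|)$. Then $G$ has no model of $T$. We may assume that $A=V_1(G)$ and $B=V_2(G)$ are
nonempty, and we weight them uniformly. The set $A'$ of $a\in A$ with $\mu(N(a))\le1-\tau/2$ has weight at least $\tau/2$.

Let $q=2^{-8}$ and $\delta=(\tau/2)^tq^k/(4k)$. If $\delta|A'|<|H|$, then one vertex of $A'$ and its non-neighbours in $B$ satisfy the theorem.
Otherwise, let $F$ be obtained from $H$ by attaching a leaf to each vertex of $V_2(H)$, and apply \ref{drc} on $A'\cup B$, with $D=k$ and with
$\tau/2$ in place of $\tau$. In the second outcome the $b_v$ are distinct, because of the new leaves, and each vertex of $V_1(H)$ has at least
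$|H|$ possible images; so $G$ would contain $H$. Hence the first outcome holds. After trimming we have a $2^{-6}$-sparse restriction to sets
of weights at least $2^{-O(k)}\tau^{t+1}$ and $\tau/(16k)$.

Now apply \ref{square} with $p=p_j=2^{-6\cdot2^j}$ for $j=0,1,\ldots$, for as long as $p_j\ge k^{-4}$. Over these $j$,
$$\sum_j(k\sqrt{p_j}+\sqrt k)\log(1/p_j)=O(k),$$
so each side shrinks by a factor $2^{O(k)}$. By \ref{linear} and trimming, a further factor $2^{O(k)}$ gives a $2^{-11k}$-sparse restriction.
By \ref{weighted} it has anticomplete sets, one in each side, of relative weight at least $2^{-11k}$. This proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{lower}.}\ \
Let $b=\lfloor s/4\rfloor$. Any $s$ vertices from each side of $H$ span fewer than $2s$ edges, so among them some $b$ on one side have at most
$2b$ neighbours on the other. Hence $H$ has an anticomplete pair with $b$ vertices on each side.

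Take sides of size $n=\lfloor\tau^{-b/4}\rfloor$, and make each pair of vertices on opposite sides nonadjacent independently with probability
$\sqrt\tau$. The expected number of anticomplete pairs with $b$ vertices on each side is at most $n^{2b}\tau^{b^2/2}/b!^2\le1/b!^2$.
Since $\sqrt\tau\ge\sqrt2\,\tau$, Chebyshev's inequality shows that there are at least $\tau n^2$ non-edges with probability at least $1/2$.
So there is a bigraph of density at most $1-\tau$ with no such pair. It is $H$-free, and all its anticomplete pairs have proportion less than
$b/n\le\tau^{s/20}$. When $\tau=1/4$, we can require that its bicomplement has no such pair either. This proves \ref{lower}.~\bbox

\section{Scales and covers}

In this section we work in an arbitrary weighted bigraph. A subset $Z$ of one side is {\em $(m,\eta)$-fine}, where $m$ is an integer, if it comes
with a partition into fewer than $2^m$ {\em parts} $P$, each with $\mu(N(P))\le\eta$. Subsets of $Z$ inherit the partition.

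Let $c_Z(v)$ be the number of parts of $Z$ that contain a neighbour of $v$. The {\em scale} of $v$ is
$s_Z(v)=\lfloor\log c_Z(v)\rfloor$, or $-\infty$ if $c_Z(v)=0$. We say that $Z$ covers $U$ {\em evenly} if it covers $U$ and $s_Z$ is constant on
$U$. There are at most $m$ finite scales, so if $Z$ covers $U$ then it evenly covers a subset of weight at least $\mu(U)/m$.

The point of the definition is that we can cover vertices at one scale while sparing others at the same or lower scales.

\begin{thm}\label{thin}
Let $Z$ be $(m,\eta)$-fine, and let it cover a nonempty set $R$ evenly, at scale $\lambda$. Let $\nu$ be a measure of total at most $n$ on the
vertices with $s_Z(v)\le\lambda$. If $\eta/\mu(R)\le\delta\le1/2$, there exists $X\subseteq Z$ with $\mu_R(N(X))\ge\delta$ and
$\nu(N(X))\le8\delta n$.
\end{thm}
\Proof
Start with $X=\emptyset$. While $\mu_R(N(X))<\delta$, we have
$$\sum_P\mu_R(N(P)\setminus N(X))\ge2^{\lambda-1}\quad\text{and}\quad\sum_P\nu(N(P))\le2^{\lambda+1}n.$$
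So some part $P$ has gain $g=\mu_R(N(P)\setminus N(X))>0$ and $\nu(N(P))\le4ng$; add it to $X$. Each gain is at most $\delta$, so when we
stop the total gain is at most $2\delta$. This proves \ref{thin}.~\bbox

\begin{thm}\label{private}
Let $R_0\LL R_w$ be nonempty subsets of one side, not necessarily disjoint. For $1\le i\le w$ and $1\le j\le g$, let $Z_{ij}$ be an
$(m,\eta)$-fine set that covers $R_i$ evenly, at a scale not exceeded anywhere in $R_0\cup\cdots\cup R_w$. Let $0<\xi\le1/2$ and
$\delta=\xi/(8gw^2)$, and suppose that $\eta\le\delta^g\mu(R_i)/2$ for $i\ge1$. Then there are $X_{ij}\subseteq Z_{ij}$ and
$R_i'\subseteq R_i$ such that
\begin{itemize}
\item $X_{ij}$ covers $R_i'$, and is anticomplete to $R_{i'}'$ for all $i'\in\{0\LL w\}\setminus\{i\}$; and
\item $\mu(R_0')\ge(1-\xi)\mu(R_0)$, and $\mu(R_i')\ge\delta^g\mu(R_i)/2$ for $i\ge1$.
\end{itemize}
\end{thm}
\Proof
For each pair $(i,j)$ in turn, obtain $X_{ij}$ from \ref{thin}, applied to $Z_{ij}$ and the current $R_i$, with
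$\nu=\sum_{i'\ne i}\mu_{R_{i'}}$. Then replace $R_i$ by $R_i\cap N(X_{ij})$, and delete $N(X_{ij})$ from the other sets. Each of the latter loses
at most a fraction $8\delta w=\xi/(gw)$ of its weight, and there are $gw$ steps. This gives the stated bounds, and also the hypothesis of
\ref{thin} at each step. This proves \ref{private}.~\bbox

Given sets $X_1\LL X_W$, the {\em signature} of a vertex $v$ is $\{i:v\in N(X_i)\}$. The {\em cells} of a set $S$ are the classes of
its vertices with equal signature. The next result lets us cover a set $d$ times over, while losing only one factor of $m$.

\begin{thm}\label{supply}
Let $d\ge1$ and $W$ be integers with $600d\le W\le2^m$, and let $0<\xi\le1/2$. Let $U$ be a nonempty subset of one side, and let $Z_1\LL Z_W$ be
$(m,\eta)$-fine sets with $\mu_U(N(Z_i))\ge3/4$, where $\eta\le\mu(U)/W^3$. Then there are $X_i\subseteq Z_i$ and
$S\subseteq U'\subseteq U$ such that
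\begin{itemize}
\item $\mu_U(U')\ge1-\xi$ and $\mu_U(S)\ge\xi/(8m)$;
\item $\mu_U(U'\cap N(X_i))\le300d/W$ for each $i$; and
\item every vertex of $S$ has a signature of size between $d$ and $96d$, and so $S$ has at most $W^{100d}$ cells.
\end{itemize}
\end{thm}
\Proof
We will put each part of $Z_i$ into $X_i$ independently with some probability $p_i$. To choose these, define
$$h_i(v)=\min(1,p_ic_{Z_i}(v)),\qquad h(v)=\sum_ih_i(v),\qquad Q=\{v\in U:h(v)\le64d\}.$$
The {\em load} of $i$ is $\sum_{v\in Q}\mu_U(v)h_i(v)$, and $i$ is {\em light} if its load is at most $128d/W$. At least $W/2$ indices are
light. Start with every $p_i=2^{-2m}$, so that $Q=U$ and all indices are light. As long as $\mu_U(Q)\ge1-\xi$, perform a {\em round}, doubling
$p_i$ for all light $i$. Since $Q$ only shrinks, no load ever exceeds $256d/W$.

If $p_i=1$ at the start of a round, then $i$ has load at least $1/4$ and is not light. So each $p_i$ is doubled at most $2m$ times, and there are
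at most $4m$ rounds. Some round therefore removes from $Q$ a set $S_0$ with $\mu_U(S_0)\ge\xi/(4m)$. Take the values $p_i$, and $U'=Q$, from the
start of that round. Then $32d<h(v)\le64d$ for $v\in S_0$.

Now choose the sets $X_i$. The probability that $v\in N(X_i)$ lies between $h_i(v)/2$ and $h_i(v)$. So for $v\in S_0$, the size of its signature is a
sum of independent indicators with mean between $16d$ and $64d$. By Chebyshev's inequality it lies between $8d$ and $96d$ with probability
at least $3/4$. Let $S$ be the set of $v\in S_0$ for which this holds. Then $\mu(S)\ge\mu(S_0)/2$ with probability at least $1/2$.

Finally, $f=\mu_U(U'\cap N(X_i))$ has mean at most $256d/W$. The Efron--Stein inequality \cite[Theorem 3.1]{blm} says that
$\operatorname{Var}f\le\sum_P\mathbb E(f-f_P)^2$, whenever $f$ is a function of independent variables indexed by $P$, and $f_P$ is a function of those other
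than the $P$th. Let $f_P$ be the value of $f$ when the part $P$ is left out of $X_i$. Then $0\le f-f_P\le W^{-3}$ and $\sum_P(f-f_P)\le1$, so
$\operatorname{Var}f\le W^{-3}$. Hence $f>300d/W$ with probability at most $1/(4W)$, and all three bullets hold with positive probability.
This proves \ref{supply}.~\bbox

\section{Lopsided pairs}

In this section we prove \ref{lopsided}. For an integer $L\ge1$, say that a bigraph is {\em $L$-lopsided} if the following holds for every weighting
$\mu$ of every induced sub-bigraph, with sides $A,B$ in either order: if $\mu(N(a))\le1/2$ for all $a\in A$, then there are anticomplete
$X\subseteq A$ and $Y\subseteq B$ with $\mu(X)\ge2^{-L}$ and $\mu(Y)\ge k^{-6}$. Every bigraph $G$ is $L$-lopsided when $L\ge\log|G|$, since
$X$ can be a single vertex.

\begin{thm}\label{getfine}
Let $G$ be weighted and $L$-lopsided, let $0<\eta\le1/2$, and suppose that $\mu(N(a))\le\eta/2$ for all $a\in A$. Let
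$n=\lceil k^6\log(1/\eta)\rceil$. Then every nonempty $A'\subseteq A$ has a subset $X$ with $\mu_{A'}(X)\ge2^{-Ln}$ and $\mu(N(X))\le\eta$.
Moreover, $A$ has an $(Ln+2,\eta)$-fine subset of weight at least $1/2$.
\end{thm}
\Proof
Start with $X=A'$. While $\mu(N(X))>\eta$, the definition applies to the restriction to $X,N(X)$. It gives a subset of $X$, of relative weight at least
$2^{-L}$, whose neighbourhood has weight at most $(1-k^{-6})\mu(N(X))$; replace $X$ by this subset. There are at most $n$ steps.

For the second statement, remove such sets from $A$ until at most half its weight remains. Each has weight at least $2^{-Ln-1}$.
This proves \ref{getfine}.~\bbox

We will try to build $T$ two levels at a time. When the attempt fails, it will produce disjoint sets that are easy to avoid one by one but hard to avoid
all together. The next result shows that this also yields $T$. Let $\zeta=1/(4k)$.

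\begin{thm}\label{tiles}
In a weighted bigraph, let $U\subseteq A$ be nonempty, let $Y_1\LL Y_r\subseteq B$ be disjoint and nonempty with union $Y$, and let
$0<\delta\le1$. Suppose that for every $X\subseteq U$ with $\mu_U(X)\ge\delta^k\zeta^r$:
\begin{itemize}
\item for each $i$ there exists $X'\subseteq X$ with $\mu_X(X')\ge\delta$ and $\mu_{Y_i}(N(X'))\le\zeta$; and
\item $\mu_Y(N(X))\ge1-\zeta^2$.
\end{itemize}
Then there is a model of $T$.
\end{thm}
\Proof
For each $J\subseteq\{1\LL r\}$ with $|J|\le k$, we define a set $X_J$. First use the first bullet $|J|$ times, to find $X\subseteq U$ with
$\mu_U(X)\ge\delta^k$ and $\mu_{Y_i}(N(X))\le\zeta$ for all $i\in J$. Then, while there are an unmarked index $i\in\{1\LL r\}$ and $X'\subseteq X$ with
$\mu_X(X')\ge\zeta$ and $\mu_{Y_i}(N(X'))\le1-\zeta$, replace $X$ by $X'$ and mark $i$. Let $X_J$ be the final set. It misses at least a $\zeta$
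fraction of each marked $Y_i$, so by the second bullet the marked sets have total weight at most $\zeta\mu(Y)$.

Let $(V_1,V_2)$ be the bipartition of $T$. For $v\in V_2$ choose $i(v)$ independently, equal to $i$ with probability $\mu_Y(Y_i)$. For $u\in V_1$ let
$J(u)=\{i(v):v\in V_2\setminus N(u)\}$. If $uv$ is an edge then $i(v)$ is independent of $J(u)$, and so it is marked for $J(u)$ with probability at most
$\zeta$. Fix a choice in which this happens for no edge, and put $C_u=X_{J(u)}$ and $C_v=Y_{i(v)}$. For each edge $uv$, any subsets of $C_u$ and
$C_v$ of relative weight at least $\zeta$ are joined by an edge.

Delete $N(C_u)$ from $C_v$ whenever $u\in V_1$ and $v\in V_2$ are nonadjacent. Then root $T$ and, working up from the leaves, delete from each set the
vertices that have no neighbour in what remains of the set of some child. By induction, each set loses at most a $\zeta$ fraction of its original weight
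on account of each other vertex of $T$, and so keeps at least three quarters. Choosing vertices from the root down gives a model of $T$.
This proves \ref{tiles}.~\bbox

\begin{thm}\label{boot}
Every bigraph with no model of $T$ is $k^{100}$-lopsided.
\end{thm}
\Proof
It suffices to show that if such a bigraph is $L$-lopsided, where $L>k^{100}$, then it is $(L-1)$-lopsided. All estimates below use only that
$k\le L^{0.01}$ and $k$ is large. Let
$$\alpha=2^{-L^{0.8}},\qquad m=\lceil L^{1.1}\rceil,\qquad W=L^2,\qquad\xi=1/(20k).$$
Take a weighted induced sub-bigraph with $\mu(N(a))\le1/2$ for all $a\in A$. By \ref{drc} with $F=T$, $\tau=1/2$ and $q=\alpha/8$, followed by trimming, it has an
$(\alpha/2)$-sparse restriction to sets of weights at least $(\alpha/16)^k/(8k)$ and $1/(16k)$. From now on $A,B,\mu$ refer to this restriction.
Anticomplete sets in it of weights at least $\alpha$ and $k^{-4}$ would finish the proof, so we may assume:

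\claim{1}{Every $X\subseteq A$ with $\mu(X)\ge\alpha$ satisfies $\mu(B\setminus N(X))<k^{-4}$.}

By \ref{getfine} there are an $(m,L^{-7})$-fine set $A_0\subseteq A$ and a $(W,\alpha)$-fine set $B_0\subseteq B$, both of weight at least $1/2$.
For $0\le j\le k$, a {\em $j$-stage} consists of sets $U,Z_1\LL Z_W\subseteq A_0$, a set $V\subseteq B_0$, and a set $\Gamma$ anticomplete to $U\cup V$,
such that:
\begin{itemize}
\item $\mu(V)\ge1/2-j/(4k)$, and $U,Z_1\LL Z_W$ all have weight at least $2^{-1-jL^{0.7}}$; and
\item for every rooted forest with at most $k$ vertices and depth at most $2j$, and every assignment of distinct indices $i$ to its roots, each choice of
images for the roots in the corresponding sets $Z_i$ extends to a model that maps all other vertices into $\Gamma$.
\end{itemize}
There is a $0$-stage, with $U=Z_i=A_0$, $V=B_0$ and $\Gamma=\emptyset$, and a $k$-stage would give a model of $T$. So to obtain a contradiction, it is enough
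to take a $j$-stage with $j<k$ and construct a $(j+1)$-stage.

Apply \ref{supply} to $Z_1\LL Z_W$ and $V$, with $d=k$, and call the resulting set $S$ a {\em layer}. Do the same with the part of $V$ outside the layers found so far, and continue
until the layers have total weight at least $\xi$. That part always has weight at least $1/5$, so by (1) the hypotheses of \ref{supply} hold.
Each layer has weight at least $\xi/(40m)$, and there are at most $40m$ layers. A layer $S$ comes with its own sets $X_i\subseteq Z_i$, which define its
cells, and with a set $V_S$ such that
$$S\subseteq V_S\subseteq V,\qquad\mu(V\setminus V_S)\le2\xi,\qquad\mu(V_S\cap N(X_i))\le300k/W\text{ for all }i.$$
Call a layer {\em good} if it has $k$ cells, with pairwise disjoint signatures, that all cover some $R\subseteq U$ with $\mu_U(R)\ge2^{-L^{0.63}}$.

\claim{2}{If a layer $S$ is not good, then every $X\subseteq U$ with $\mu_U(X)\ge2^{-L^{0.62}}$ has a subset $X'$ with $\mu_X(X')\ge2^{-L^{0.03}}$
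and $\mu_S(N(X'))\le\zeta$.}

Let $b=2W^{100k}$, so that $b^k\le2^{L^{0.03}}$. Choose $s\le k$ maximum such that some $s$ cells of $S$, with pairwise disjoint signatures, all cover a set
$R\subseteq X$ with $\mu_X(R)\ge b^{-s}$. Then $s<k$, since $S$ is not good. Let $S'$ be the union of the cells whose signatures are disjoint from these $s$
signatures. We have
$$\mu(S\setminus S')\le96k^2\cdot300k/W\le\zeta\mu(S).$$
By maximality, each cell in $S'$ covers less than a $1/b$ fraction of $R$. There are at most $b/2$ cells, so $X'=R\setminus N(S')$ has at least half the weight of
$R$. This proves (2).

\claim{3}{Some layer is good.}

Suppose not. Group the layers into $r\le L^{0.56}$ sets $Y_1\LL Y_r$, each a union of at most $L^{0.56}$ layers, and let $\delta=2^{-L^{0.59}}$. Then
$\delta^k\zeta^r\ge2^{-L^{0.61}}$. The first bullet of \ref{tiles} follows by applying (2) to each layer of $Y_i$ in turn. The second follows from (1), since
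$k^{-4}\le\zeta^2\xi$. So there is a model of $T$, a contradiction. This proves (3).

\medskip
Let $S$ be a good layer, with sets $X_i$, cells $C_1\LL C_k$ and covered set $R$. At the cost of a factor $W^k$ in its weight, we may assume that each $C_s$
covers $R$ evenly. Apply \ref{private} with $w=W$, $g=k$, $R_0=\cdots=R_W=R$ and $Z_{is}=C_s$, and with $1/2$ in place of $\xi$. Its $\delta$ is at least
$W^{-3}$, and
$$W^{-3k}\mu(R)/2\ge2^{-L^{0.7}}\mu(U)\ge\alpha,$$
so its hypothesis holds. We obtain sets $U',Z_1'\LL Z_W'\subseteq U$, each of weight at least $2^{-L^{0.7}}\mu(U)$, and sets $C_{is}\subseteq C_s$, such that
$C_{is}$ covers $Z_i'$ and is anticomplete to $U'$ and to $Z_{i'}'$ for $i'\ne i$.

Let $I$ be the union of the signatures of $C_1\LL C_k$, and put
$$\Gamma'=\Gamma\cup\bigcup_{i\in I}X_i\cup\bigcup_{i,s}C_{is},\qquad V'=V_S\setminus\bigcup_{i\in I}N(X_i).$$
Then $\Gamma'$ is anticomplete to $U'\cup V'$, and $\mu(V\setminus V')\le3\xi\le1/(4k)$.

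It remains to check the second condition for a stage. Take a forest of depth at most $2j+2$, with its roots mapped into sets $Z_i'$ with distinct indices.
Give its vertices of depth one distinct labels $s\in\{1\LL k\}$. Map the vertex labelled $s$ to a neighbour of its parent's image in $C_{is}$, where $i$ is the index
of the parent. This image is adjacent to the image of no other root. Map the children of this vertex to neighbours of its image in sets $X_{i'}$, using distinct indices $i'$
from the signature of $C_s$. Since the signatures are disjoint, this creates no unwanted edges, and all vertices of depth two receive distinct indices. The $j$-stage now
maps the deeper vertices into $\Gamma$, which is anticomplete to the images of depth zero and one. So we have a $(j+1)$-stage. This proves \ref{boot}.~\bbox

Together, \ref{tree}, \ref{boot} and the first statement of \ref{getfine} prove \ref{lopsided}.

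\section{Growing the tree}

In this section we prove \ref{weighted}. Root $T$, and let $T_u$ be the subtree formed by $u$ and its descendants. Fix an integer $d$ with $1\le d\le k$, and let
$$m=k^{110},\qquad\ell_0=\lfloor\log k\rfloor+1,\qquad M=m^{7\ell_0}=2^{O(\log^2k)}.$$
Throughout, $G$ is an $\vare$-coherent weighted bigraph with no model of $T$, where $2^{-k^2}\le\vare\le1/4$. Let $\sigma=\vare M^{200d}$.

By \ref{boot} and \ref{getfine}, there are $(m,2\vare)$-fine sets $A_0\subseteq A$ and $B_0\subseteq B$, each of weight at least $1/2$. A {\em reservoir} is a subset $U$ of
$A_0\cup B_0$, and its {\em width} is $\|U\|=\min(\mu(U\cap A),\mu(U\cap B))$. Passing to a single scale costs a factor $m$ in width. If we paid this at every
vertex of $T$ we would obtain only $\vare=k^{-O(k)}$, so we have to pay it rarely.

A {\em type} is a subset of $V(T)$. A {\em branch of type $K$} is a pair $(Z,\Gamma)$ of sets of vertices, with $Z$ inside one side, such that for all $u\in K$ and $z\in Z$,
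some model of $T_u$ maps $u$ to $z$ and all other vertices into $\Gamma$. We call $Z$ its {\em head} and $\Gamma$ its {\em body}. Branches are {\em separate} if the sets
$Z\cup\Gamma$ are pairwise anticomplete. Shrinking a head does not affect the type.

Suppose that the heads of some separate branches all cover a set $R$, and their bodies are anticomplete to $R$. Then we can {\em graft} them onto $R$, forming a branch with head $R$
whose body is the union of their heads and bodies. Its type may include every vertex whose children can be assigned to distinct branches, each child lying in the type of its branch.

A list $K_1\LL K_t$ of types is {\em $c$-available}, where $0<c\le1$, if for every reservoir $U$ with $c\|U\|\ge\sigma$, and either choice of side, there are separate branches of types
$K_1\LL K_t$ inside $U$ with heads in that side, and a reservoir $U'\subseteq U$, such that
\begin{itemize}
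\item $\|U'\|\ge c\|U\|$, and all the bodies are anticomplete to $U'$; and
\item each head covers the part of $U'$ on the other side.
\end{itemize}
The list is {\em strongly $c$-available} if this holds with the second bullet replaced by the requirement that each head has weight at least $2\vare$.
Both properties survive decreasing $c$, shrinking the types, or passing to a sublist. By coherence, a head of weight at least $\vare$ fails to cover weight less than $\vare$ on the other side.
Since $M\vare\le\sigma$, a strongly $c$-available list of length at most $M$ is $(c/2)$-available.

In the next three proofs $U$ is the given reservoir. Every reservoir that occurs is at least as wide as the final one, and so has width at least $\sigma$.
First we show how to put two lists together.

\begin{thm}\label{join}
Suppose that a list of length $t\le k$ is $c$-available, and a list of length at most $M$ is strongly $c'$-available. Then their concatenation is
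$(cc'M^{-2t}/2)$-available.
\end{thm}
\Proof
Say the heads are to lie in $A$. Construct branches for the first list, with heads $Z_1\LL Z_t$ and reservoir $U_1$. Losing a factor $m^t$, we may assume that each $Z_i$ covers
$U_1\cap B$ evenly. Inside $U_1$ construct branches $(Z_j',\Gamma_j')$ for the second list, with reservoir $U_2$. The only unwanted edges run between the sets $Z_i$ and $\Gamma_j'$.

For each $j$ and $z\in Z_j'$, fix one model with root at $z$ for each member of the type, and let $D_j(z)\subseteq\Gamma_j'$ be the set of images of non-roots. Thus $|D_j(z)|\le k^2$. Define
$$\nu(v)=\sum_j\mu_{Z_j'}(\{z:v\in D_j(z)\}),$$
a measure on $U_1$ of total at most $k^2M$. For $i=1\LL t$ in turn, apply \ref{thin} to $Z_i$, $U_2\cap B$ and $\nu$, with $\delta=1/(16k^3M)$. Replace $Z_i$ by the resulting set $X_i$,
and keep only the part of $U_2\cap B$ that it covers.

Since $\nu(N(X_i))\le1/(2k)$, the vertices $z\in Z_j'$ with $D_j(z)$ anticomplete to every $X_i$ have weight at least $\mu(Z_j')/2\ge\vare$. Take them as the new head, and the union of
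their sets $D_j(z)$ as the new body. Now all the branches are separate, and $\|U_2\|\ge cc'(\delta/m)^t\|U\|\ge cc'M^{-2t}\|U\|$. Deleting the vertices of $U_2\cap B$ that some new head
fails to cover at most halves this bound. This proves \ref{join}.~\bbox

The next result handles a vertex with very many children, at a constant cost per child.

\begin{thm}\label{hub}
Let $u\in V(T)$ have children $u_1\LL u_t$, and $n$ further children, all in a type $K$. If the list consisting of $\{u_1\}\LL\{u_t\}$ and $10n$ copies of $K$ is $c$-available,
then $\{u\}$ is strongly $(c2^{-10n}M^{-t-1})$-available.
\end{thm}
\Proof
Say the head is to lie in $B$. Construct branches for the list with heads in $A$, and let $R$ be the part of the new reservoir in $B$. Losing a factor $m^t$, we may assume that the first $t$
heads cover $R$ evenly. Shrink each of the other $10n$ heads to a minimal set $X_i$ with $\mu_R(N(X_i))\ge1/3$. By sparsity, $\mu_R(N(X_i))\le2/3$.

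Choose two vertices independently according to $\mu_R$, with signatures $P_1,P_0$ relative to the sets $X_i$. The expectation of $|P_1\setminus P_0|$ is at least $20n/9$. The cells of $R$ of relative
weight less than $2^{-10n}/20$ have total relative weight at most $1/20$, so pairs involving them contribute at most $n$. Hence there are cells $R_1,R_0$, both of relative weight at least
$2^{-10n}/20$, such that $n$ of the sets $X_i$ cover $R_1$ and are anticomplete to $R_0$. Keep these $n$ branches and the first $t$.

If $t>0$, apply \ref{private} to the first $t$ heads, with $w=1$, $g=t$ and $\xi=1/2$. After shrinking, these heads also cover $R_1$ and are anticomplete to $R_0$. In either case $R_0$ and $R_1$ have weight at least
$$c(16km)^{-t}2^{-10n}\|U\|/40\ge c2^{-10n}M^{-t-1}\|U\|\ge\sigma\ge2\vare,$$
which also verifies the hypothesis of \ref{private}. Graft the $t+n$ branches onto $R_1$, and let $R_0$ be the part of the reservoir in $B$. This proves \ref{hub}.~\bbox

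Next we grow many long paths at once, attaching subtrees along the way, and pay only one factor of $m$ in total. Let $K$ be a type each of whose members has at most $d$ children, all in $K$.
Given a type $J_0$, define $J_1,J_2,\ldots$ as follows: $J_{j+1}$ is the set of vertices with at most $d$ children, all in $K$ except possibly one, which is in $J_j$.

\begin{thm}\label{paths}
Let $1\le j\le k$ and $1\le w\le M/m^5$ be integers. If the list of $w$ copies of $J_0$ and $m^5w$ copies of $K$ is $c$-available, then the list of $\lceil w/2\rceil$ copies of $J_j$ is strongly
$c/(32m)$-available.
\end{thm}
\Proof
Construct branches for the given list, with reservoir $V$. Call the first $w$ of them {\em live} and the others {\em spare}. We will make $j$ steps, each moving the live heads to the other side. We choose the
initial side so that they finish where required; say they start in $A$. At all times the live and spare branches will be separate, their bodies will be anticomplete to $V$, and the spare branches will have type $K$.

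Suppose that there are $W$ spare heads in $A$, where $m^3w\le W\le M$, each covering all but weight $\vare$ of $V\cap B$. To {\em stock} $B$ means to apply \ref{supply} to them and $V\cap B$, with $\xi=1/2$, and then to replace these
heads by the sets $X_i$ and $V\cap B$ by $S$. Signatures in $B$ are taken relative to these heads. Let $\beta=\mu(S)$. We stock a side only once, before deleting anything else from it, so
$\beta\ge c\|U\|/(16m)\ge2\sigma$. By \ref{supply}:

\claim{1}{All signatures in $V\cap B$ have size at least $d$, and there are at most $M^{100d}$ of them. The vertices of $V\cap B$ whose signatures meet a given one have weight at most
$96d\cdot4800dm\beta/W\le k^3m\beta/W$.}

To {\em use} a set $R\subseteq V\cap B$ of constant signature $P$ means to graft onto $R$ the spare branches indexed by $P$ (possibly together with a live branch), and to delete from $V\cap B$ the vertices whose signatures
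meet $P$. The grafted branches cease to be spare. The remaining spare heads are anticomplete to $R$, and the remaining vertices keep their signatures. We define stocking and using on the side $A$ in the same way, with its
own values of $W$ and $\beta$.

\claim{2}{Suppose that $B$ has been stocked and $\mu(V\cap B)\ge\beta/2$. Suppose that there are $n$ live branches of type $J_i$, where $1\le n\le w$, with heads in $A$, each covering all but weight $\vare$ of $V\cap B$.
Then we can replace them by more than $(1-1/(2k))n$ live branches of type $J_{i+1}$, with heads in $B$ of weight at least $2\vare$, while deleting weight at most $\beta/(5k)$ from $V\cap B$ and nothing from $V\cap A$.}

Let the heads be $Z_1\LL Z_n$, and let $\xi=1/(20k)$. Delete the vertices of $V\cap B$ that some $Z_a$ fails to cover; they have weight at most $n\vare\le\xi\beta$. For $\lambda\in\{-1,0\LL m-1\}^n$, let
$V_\lambda$ be the set of $v\in V\cap B$ with $s_{Z_a}(v)\le\lambda_a$ for all $a$. Choose $\lambda$ to maximize
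$$\mu(V_\lambda)-\frac{\xi\beta}{mn}\sum_a\lambda_a.$$
Comparison with $(m-1\LL m-1)$ shows that $\mu(V_\lambda)\ge\mu(V\cap B)-\xi\beta>0$, and so every $\lambda_a\ge0$. Let $E_a=\{v\in V_\lambda:s_{Z_a}(v)=\lambda_a\}$. For $I\subseteq\{1\LL n\}$,
comparison with the vector obtained by lowering $\lambda_a$ by one for all $a\in I$ shows that
$$\mu\Big(\bigcup_{a\in I}E_a\Big)\ge\frac{\xi\beta|I|}{mn}.$$

For as many $a$ as possible, choose $R_a\subseteq E_a$ of constant signature and of weight at least $\beta M^{-100d-1}$, such that these signatures are pairwise disjoint. By (1), the vertices whose signatures meet a chosen one have
weight at most $k^3\beta/m^2\le\xi\beta/(4km)$. Let $I$ be the set of indices left over, and suppose that $|I|\ge n/(2k)$. Then $\bigcup_{a\in I}E_a$ has weight at least $\xi\beta/(4km)$ outside these vertices. Splitting it by index
and by signature gives a further set $R_a$, a contradiction. So $|I|<n/(2k)$; discard the live branches indexed by $I$.

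Apply \ref{private} to the remaining heads and the sets $R_a$, with $g=1$ and $R_0=V_\lambda$. Its $\delta$ is at least $2M^{-2}$, and $\beta M^{-100d-3}\ge2\vare$; so its hypothesis holds, and each $R_a'$ has weight at least $2\vare$.
Shrink the heads as it prescribes, and use each $R_a'$, grafting on the $a$th live branch as well. Delete from $V\cap B$ everything outside $R_0'$. The new branches are separate, by \ref{private} and because the signatures are
disjoint. They have type $J_{i+1}$, since each signature has size at least $d$. In all we deleted weight at most $4\xi\beta$. This proves (2).

\medskip
Now stock $B$, with $W=m^5w$, and apply (2). Next, $m^3w$ times in succession, use a heaviest cell of $V\cap B$ with no live branch, and declare the resulting branch spare. It has type $K$, by our assumption on $K$.
By (1), these operations delete weight at most $k^3\beta/m\le\beta/4$ in total, and so each new head has weight at least $\beta M^{-100d}/2\ge\vare$. Hence we can stock $A$ with these heads.

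Apply (2) another $j-1$ times, on alternate sides. Each side loses at most $\beta/4+\beta/5$ altogether, for its own $\beta$, so the hypothesis of (2) persists and finally $\|V\|\ge c\|U\|/(32m)$.
At least $(1-1/(2k))^kw\ge w/2$ live branches remain. This proves \ref{paths}.~\bbox

Let $K^*$ be the set of $u\in V(T)$ such that every vertex of $T_u$ has at most $d$ children. We build all these subtrees in $\ell_0$ rounds, following the heavy path decomposition of Sleator and Tarjan~\cite{st}.

\begin{thm}\label{low}
The list of $m^5$ copies of $K^*$ is strongly $M^{-1}$-available.
\end{thm}
\Proof
Let $K_\ell=\{u\in K^*:|T_u|<2^\ell\}$ and $n_\ell=m^{5+6(\ell_0-\ell)}\le M$. We show by induction that for $0\le\ell\le\ell_0$, the list of $n_\ell$ copies of $K_\ell$ is strongly $m^{-2\ell}$-available.
Since $K_0=\emptyset$, for $\ell=0$ we can take every head to be a whole side of the reservoir and every body to be empty.

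For the inductive step, apply \ref{paths} with $K=J_0=K_\ell$, $j=k$ and $w=2n_{\ell+1}$, noting that $w+m^5w\le n_\ell$. A vertex of $K_{\ell+1}$ has at most one child outside $K_\ell$. So by induction on $i$, the type $J_i$ contains every
$u\in K_{\ell+1}$ such that $T_u$ has depth less than $i$, and in particular $K_{\ell+1}\subseteq J_k$. We lose a factor $64m\le m^2$. Since $K_{\ell_0}=K^*$, this proves \ref{low}.~\bbox

We can now complete the argument.

\medskip
\noindent{\bf Proof of \ref{weighted}.}\ \
Suppose that $G$ is $\vare$-coherent and has no model of $T$. The reservoir $A_0\cup B_0$ has width at least $1/2$. So it is enough to show that a type containing the root of $T$ is strongly $c$-available for some $c\ge2\sigma$.

First let $d=\Delta$ and $\vare=M^{-202d}=2^{-O(\Delta\log^2k)}$. Then $K^*=V(T)$ and $\sigma=M^{-2d}$, and \ref{low} applies. Since coherence is preserved when $\vare$ increases, this proves the bound in terms of $\Delta$.

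Now let $d=\lceil k^{0.9}\rceil$ and $\vare=2^{-11k}$, so that $\sigma\le2^{-10.9k}$. By \ref{low} we may assume that the root is not in $K^*$. Then $T^*=T\setminus K^*$ is a subtree containing the root. Call a vertex of $T^*$ {\em special} if it has
more than $d$ children in $T$, or at least two children in $T^*$. At most $k^{0.1}$ vertices have more than $d$ children, and they include all vertices of $T^*$ with no child in $T^*$. So there are at most $2k^{0.1}$ special vertices, each with at most
$k^{0.1}$ children in $T^*$.

Deleting the special vertices from $T^*$ leaves a set of paths, each of which leads down to a special vertex. Call these paths and the special vertices {\em pieces}. There are at most $4k^{0.1}$ pieces.

\claim{1}{Let $u$ be the top vertex of a piece, and let $T_u$ contain $p$ pieces. Then $\{u\}$ is strongly $(2^{-10|T_u|}M^{-7pk^{0.2}})$-available.}

We use induction on $p$. Suppose that $u$ is special, with children $u_1\LL u_t$ in $T^*$ and $n$ children in $K^*$. Starting from the empty list, apply \ref{join} $t+1$ times, to add $\{u_1\}\LL\{u_t\}$ and then, by \ref{low}, $10n$ copies of $K^*$.
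Then apply \ref{hub}. The product of the constants for $u_1\LL u_t$ is multiplied by at least
$$(M^{-2t}/2)^{t+1}\cdot M^{-1}\cdot2^{-10n}M^{-t-1}\ge2^{-10n}M^{-7k^{0.2}},$$
as required.

Otherwise the piece is a path, with $j$ vertices say, leading down to a special vertex $u'$. Use \ref{join} and \ref{low} to add $m^5$ copies of $K^*$ to $\{u'\}$, and apply \ref{paths} with $w=1$, $K=K^*$ and $J_0=\{u'\}$. We have $u\in J_j$, and the constant
for $u'$ is multiplied by at least $M^{-4}$. This proves (1).

\medskip
For the root, (1) gives $c\ge2^{-10k}M^{-28k^{0.3}}\ge2\sigma$. This proves \ref{weighted}, and hence \ref{main}, \ref{symm} and \ref{coherent}.~\bbox

\end{document}
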